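\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Diagonal Ideals of Linear Type via Hilbert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A30, 13C40; Secondary 13D40, 14M12.}
\keywords{Rees algebra, symmetric algebra, diagonal ideal, determinantal ring, Hilbert series.}

\begin{abstract}
A theorem of K.-N. Lin says that the diagonal ideal of two determinantal rings defined by maximal minors is of linear type, and gives the equations of its Rees algebra. We give a short proof over an arbitrary field. The Gr\"obner basis computation and the localization in the original argument are replaced by one inequality of Hilbert series, which is proved by deleting a column.
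\end{abstract}

\maketitle

\section{Introduction}

The equations of a blow-up are easiest to find when they are linear. The Rees algebra $\cR(I)=\bigoplus_{p\ge0}I^p$ of an ideal $I$ is a quotient of the symmetric algebra $\operatorname{Sym}(I)$, whose equations come from the syzygies of $I$. If the quotient map is injective, one calls $I$ an ideal of \emph{linear type}. Regular sequences \cite{M}, and more generally $d$-sequences \cite{H1}, \cite{V}, generate such ideals. So do the submaximal minors of a generic square matrix \cite{H2}. Criteria in terms of Koszul homology are given in \cite{HSV}.

Our setting is the following. Let $X$ be a generic matrix over a field $k$, and let $I_1,I_2\subset k[X]$ be the ideals of maximal minors of two submatrices. The \emph{diagonal ideal} $\D$ of $S=k[X]/I_1\otimes_k k[X]/I_2$ is generated by the elements $x_{ij}\otimes1-1\otimes x_{ij}$. Its special fiber ring describes the embedded join of $V(I_1)$ and $V(I_2)$, studied by Simis and Ulrich \cite{SU}. Taking both submatrices in the upper left corner of $X$, Lin \cite{L1} proved that $\D$ is of linear type and found the equations of $\cR(\D)$. That proof applies Buchberger's criterion to twelve families of polynomials in order to find a non zero-divisor, and then localizes to pass to smaller matrices. The same Gr\"obner basis is used in \cite{L2} to show that $\cR(\D)$ is Cohen--Macaulay. We know of no other proof of the theorem of \cite{L1}.

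The idea of our proof is to count. The associated graded ring of $\D$ has the same Hilbert series as $S$, namely the product of the series of the two determinantal rings. Modulo $\D$, the proposed equations define a ring $k[X,Z]/\fb$ that maps onto the associated graded ring. It is therefore enough to bound the Hilbert series of $k[X,Z]/\fb$ from above by that product. An upper bound only requires us to exhibit elements of $\fb$, so there are no $S$-pairs to reduce. The elements we need come from expanding a minor along the first column and differentiating.

The equations, and the telescoping identity that verifies them, are Lin's. The passage from the associated graded ring back to the Rees algebra is a form of a theorem of Valla \cite{V}, and we include its short proof. Comparing recursions for Hilbert functions is a familiar way to avoid Buchberger's criterion; see Gorla, Migliore and Nagel \cite{GMN}. When $I_1=I_2$, the ring $k[X,Z]/\fb$ defines the first jet scheme of a determinantal variety. Ghorpade, Jonov and Sethuraman \cite{GJS} found that, for $2\times2$ minors, the Hilbert series of the principal component of this scheme is a square. Chen, Xu and Zuo \cite{CXZ} and Xu and Zuo \cite{XZ} pursue such formulas further, and we claim no priority for the value of the series when $I_1=I_2$. None of these results is used below. The only theorem on determinantal rings that we quote is the classical monomial basis of a single such ring (Theorem \ref{basis}).

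Section 2 states Lin's theorem and reduces it to the inequality, which is proved in Sections 3 and 4. Section 5 is a supplement: it shows that the same count works for submatrices in any position.

\section{Main results}

Let $k$ be a field and let $X=[x_{ij}]$, $Y=[y_{ij}]$, $Z=[z_{ij}]$ be $m\times n$ matrices of variables of degree one. We write $H(-)$ for the Hilbert series in the variable $q$, and we compare series coefficient by coefficient. For $0\le s\le m$ and $0\le t\le n$, let $M(s,t)$ be the set of $s\times s$ minors in the first $s$ rows and first $t$ columns of $X$. Thus $M(0,t)=\{1\}$, and $M(s,t)$ is empty if $s>t$. Put
\[
h(s,t)=H\bigl(k[X]/(M(s,t))\bigr).
\]

Fix $1\le s_i\le m$ and $s_i\le t_i\le n$ for $i=1,2$, numbered so that $s_1\ge s_2$, and let $I_i=(M(s_i,t_i))$. For a position $\alpha=(i,j)$ put $\delta_\alpha=x_\alpha-y_\alpha$. Then
\[
S=k[X,Y]/(I_1(X),I_2(Y)),\qquad \D=(\{\delta_\alpha\})S.
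\]
Let $T=k[X,Y,Z]$, and let $\cK$ be the kernel of the map $T\to\cR(\D)=S[\D\tau]$ that sends $z_\alpha$ to $\delta_\alpha\tau$. A polynomial that is homogeneous in $Z$ lies in $\cK$ exactly when the substitution $Z=X-Y$ carries it into $(I_1(X),I_2(Y))$.

\begin{defn}
Write $X^p,Y^p,Z^p$ for the $p$-th rows of the three matrices, and $|\cdots|_a$ for the determinant of the listed rows on the columns $a=(a_1<\dots<a_{s_1})$. Following \cite{L1}, put
\[
g_{\alpha\beta}=z_\alpha\delta_\beta-z_\beta\delta_\alpha,\qquad
f_a=\sum_{p=1}^{s_2}\bigl|Y^1,\dots,Y^{p-1},Z^p,X^{p+1},\dots,X^{s_1}\bigr|_a .
\]
Let $\cL\subset T$ be the ideal generated by $I_1(X)$, $I_2(Y)$, all $g_{\alpha\beta}$, and all $f_a$ with $a_{s_1}\le\min\{t_1,t_2\}$. (In \cite{L1} the row $Z^p$ is written first, which accounts for the signs there.)
\end{defn}

\begin{thm}[Lin]\label{main}
One has $\cK=\cL$. In particular $\D$ is of linear type, that is, $\operatorname{Sym}(\D)\cong\cR(\D)$.
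\end{thm}

We first describe $\cL$ modulo $\Delta=(\{\delta_\alpha\})T$. Let $B=k[X,Z]$, and let $d\colon k[X]\to B$ be the $k$-derivation with $dx_\alpha=z_\alpha$. Define
\begin{equation}\label{defb}
\begin{gathered}
\fb=\bigl(M(s_1,t_1),\ M(s_2,t_2),\ dM(s,t)\bigr)\subset B,\\
\text{where } s=\max\{s_1,s_2\},\quad t=\min\{t_1,t_2\}.
\end{gathered}
\end{equation}

\begin{lem}\label{reduce}
One has $\cL\subset\cK$, and setting $Y=X$ gives $T/(\cL+\Delta)\cong B/\fb$.
\end{lem}

\begin{proof}
Under $Z=X-Y$ the $g_{\alpha\beta}$ vanish, and $f_a$ telescopes to
\[
\bigl|X^1,\dots,X^{s_1}\bigr|_a-\bigl|Y^1,\dots,Y^{s_2},X^{s_2+1},\dots,X^{s_1}\bigr|_a .
\]
The first determinant is in $I_1(X)$. The second is in $I_2(Y)$, by Laplace expansion along its first $s_2$ rows. Hence $\cL\subset\cK$.

Under $Y=X$ the $g_{\alpha\beta}$ vanish, and $f_a$ becomes the sum of the first $s_2$ terms of
\[
d\bigl|X^1,\dots,X^{s_1}\bigr|_a=\sum_{p=1}^{s_1}\bigl|X^1,\dots,X^{p-1},Z^p,X^{p+1},\dots,X^{s_1}\bigr|_a .
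\]
The other terms contain the rows $X^1,\dots,X^{s_2}$, so they lie in $I_2B$. Hence the image of $\cL$ is $\fb$.
\end{proof}

The theorem rests on the next inequality, which we prove in Section 4.

\begin{lem}\label{key}
For all $0\le s_1,s_2\le m$ and $0\le t_1,t_2\le n$, the ideal \eqref{defb} satisfies
\[
H(B/\fb)\le h(s_1,t_1)\,h(s_2,t_2).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
We have $T/(\cK+\Delta)\cong\bigoplus_p\D^p/\D^{p+1}$. Since the $\delta_\alpha$ are linear forms, this isomorphism preserves degrees when the right side is given the grading inherited from $S$. So $T/(\cK+\Delta)$ has Hilbert series $H(S)=h(s_1,t_1)h(s_2,t_2)$. It is a quotient of $T/(\cL+\Delta)\cong B/\fb$, and Lemma \ref{key} forces
\begin{equation}\label{modD}
\cK+\Delta=\cL+\Delta .
\end{equation}

The ideals $\cK$, $\cL$, $\Delta$ are bihomogeneous for the degree in $X,Y$ and the degree in $Z$. Let $F\in\cK$ have bidegree $(e,p)$. We show that $F\in\cL$ by induction on $e$, for all $p$ at once. If $p=0$, then $F\in(I_1(X),I_2(Y))$, so assume $p\ge1$. By \eqref{modD}, after subtracting an element of $\cL$ we may write $F=\sum\delta_\alpha F_\alpha$ with $F_\alpha$ of bidegree $(e-1,p)$. For $e=0$ this says $F=0$.

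For $e>0$ put $G=\sum z_\alpha F_\alpha$. Then $G\in\cK$, because $F$ and $G$ agree under $Z=X-Y$. Its bidegree is $(e-1,p+1)$, so $G\in\cL$ by induction. The generators of $\cL$ have degree at most one in $Z$, while $p+1\ge2$. Hence $G=\sum z_\alpha L_\alpha$ with $L_\alpha\in\cL$. Now $(F_\alpha-L_\alpha)_\alpha$ is a syzygy on the variables $z_\alpha$, so it is a combination of Koszul syzygies. Therefore
\[
F-\sum\delta_\alpha L_\alpha=\sum\delta_\alpha(F_\alpha-L_\alpha)\in(\{g_{\alpha\beta}\}),
\]
and $F\in\cL$.

Thus $\cK=\cL$. The kernel of $S[Z]\to\cR(\D)$ is then generated by forms linear in $Z$, which means that $\D$ is of linear type.
\end{proof}

\section{Some linear algebra}

Here we record what happens when the first column is split off. Write $x_i=x_{i1}$ and $z_i=z_{i1}$, and let $X'$, $Z'$ consist of the remaining columns. A prime marks an object formed from $X'$ and $Z'$. For instance $B'=k[X',Z']$, and the minors in $M'(s,t-1)$ have their columns among the columns $2,\dots,t$ of $X$. The series
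\[
w_0=\frac{1-q}{(1-q)^m},\qquad w_1=\frac{q}{(1-q)^m}
\]
count the monomials in $m$ variables that are, respectively, not divisible and divisible by one given variable.

The following is the classical statement that the maximal minors form a Gr\"obner basis for an antidiagonal term order \cite{S}; see \cite{CDG} for a short proof. It is trivial for $s=0$ and for $s>t$.

\begin{thm}\label{basis}
The monomials that are not divisible by any antidiagonal
\[
x_{s,a_1}x_{s-1,a_2}\cdots x_{1,a_s},\qquad 1\le a_1<\dots<a_s\le t,
\]
form a $k$-basis of $k[X]/(M(s,t))$.
\end{thm}

\begin{lem}\label{one}
For $s,t\ge1$ one has $h(s,t)=w_0\,h'(s,t-1)+w_1\,h'(s-1,t-1)$.
\end{lem}

\begin{proof}
Write a monomial as $uv$ with $u\in k[x_1,\dots,x_m]$ and $v\in k[X']$. An antidiagonal can meet the first column only in $x_s$. If $x_s\nmid u$, then $uv$ is in the basis exactly when no antidiagonal of $M'(s,t-1)$ divides $v$. If $x_s\mid u$, then $uv$ is in the basis exactly when no antidiagonal of $M'(s-1,t-1)$ divides $v$.
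\end{proof}

Give the monomials in the $2m$ variables $x_i,z_i$ the degree reverse lexicographic order with
\[
x_1<z_1<x_2<z_2<\dots<x_m<z_m .
\]
In this order $x_p^2$ exceeds every quadratic monomial that involves some $x_j$ or $z_j$ with $j<p$.

\begin{defn}
Let $\fb\subset B$ be a homogeneous ideal and $u$ a monomial in the $x_i,z_i$. We denote by $\fc(u)$ the ideal of all $c\in B'$ such that $\fb$ contains an element
\[
cu+(\text{a $B'$-linear combination of monomials smaller than }u).
\]
\end{defn}

Clearly $\fc(1)=\fb\cap B'$, and $\fc(u)\subset\fc(v)$ if $u\mid v$. Filter $B/\fb$ by the $B'$-submodules generated by the monomials $\le u$. The factor at $u$ is generated by $u$ and has annihilator $\fc(u)$. Hence
\begin{equation}\label{filter}
H(B/\fb)=\sum_u q^{\deg u}\,H(B'/\fc(u)).
\end{equation}

\begin{lem}\label{border}
Let $1\le p\le m$, let $\nu$ be a minor of $X'$ whose row indices are all less than $p$, and let $\mu$ be the minor of $X$ obtained by adjoining row $p$ and column $1$. The empty minor $\nu=1$ is allowed.
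\begin{enumerate}
\item[(a)] If $\mu\in\fb$, then $\nu\in\fc(x_p)$.
\item[(b)] If $d\mu\in\fb$, then $\nu\in\fc(z_p)$.
\item[(c)] If $d\mu,\nu\in\fb$, then $d\nu\in\fc(x_p)$.
\item[(d)] If $d\mu,\mu\in\fb$, then $d\nu\in\fc(x_p^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $\mu$ along its first column, changing its sign if necessary, and differentiate. With suitable $\nu_j\in k[X']$ we get
\[
\mu=x_p\nu+\sum_{j<p}x_j\nu_j,\qquad
d\mu=z_p\nu+x_p\,d\nu+\sum_{j<p}(z_j\nu_j+x_j\,d\nu_j).
\]
These two elements give (a) and (b), and $d\mu-z_p\nu$ gives (c). For (d) use
\[
x_p\,d\mu-z_p\mu=x_p^2\,d\nu+\sum_{j<p}\bigl((x_pz_j-z_px_j)\nu_j+x_px_j\,d\nu_j\bigr).\qedhere
\]
\end{proof}

\section{Hilbert series}

By Lemma \ref{one}, the product $h(s_1,t_1)h(s_2,t_2)$ is a sum of four terms. We prove Lemma \ref{key} by cutting the sum \eqref{filter} into four matching parts.

\begin{proof}[Proof of Lemma \ref{key}]
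We use induction on $t=\min\{t_1,t_2\}$, for matrices of all sizes. If some $s_i$ is zero, both sides vanish, so let $s_1,s_2\ge1$. If $t=0$, say $t_2=0$, then $\fb=(M(s_1,t_1))$ and $h(s_2,t_2)=H(k[Z])$, so equality holds.

Let $t\ge1$. For $\epsilon,\eta\in\{0,1\}$, let $\fb_{\epsilon\eta}\subset B'$ be the ideal \eqref{defb} formed from $X',Z'$ and the pairs $(s_1-\epsilon,t_1-1)$ and $(s_2-\eta,t_2-1)$.

\smallskip
\noindent\textit{Claim.} The monomials in the $x_i,z_i$ can be partitioned into four sets $U_{\epsilon\eta}$ such that $\sum_{u\in U_{\epsilon\eta}}q^{\deg u}=w_\epsilon w_\eta$, and $\fb_{\epsilon\eta}\subset\fc(u)$ for all $u\in U_{\epsilon\eta}$.

\smallskip
Given the claim, \eqref{filter}, the induction hypothesis and Lemma \ref{one} yield
\begin{equation}\label{count}
\begin{aligned}
H(B/\fb)&\le\sum_{\epsilon,\eta}w_\epsilon w_\eta\,H(B'/\fb_{\epsilon\eta})\\
&\le\sum_{\epsilon,\eta}w_\epsilon w_\eta\,h'(s_1-\epsilon,t_1-1)\,h'(s_2-\eta,t_2-1)\\
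&=h(s_1,t_1)\,h(s_2,t_2).
\end{aligned}
\end{equation}

To prove the claim, put $N_i=M'(s_i-1,t_i-1)$ and $N=M'(s-1,t-1)$, so that $\fb_{11}=(N_1,N_2,dN)$. Adjoining row $s_i$ and column $1$ takes $N_i$ into $M(s_i,t_i)$. Likewise, adjoining row $s$ and column $1$ takes $N$ into $M(s,t)$, and every $\mu\in M(s,t)$ has $\mu,d\mu\in\fb$. From $\fb_{00}\subset\fb$ and Lemma \ref{border}(a) we get
\begin{equation}\label{always}
\fb_{00}\subset\fc(1),\qquad N_1\subset\fc(x_{s_1}),\qquad N_2\subset\fc(x_{s_2}).
\end{equation}
By symmetry in the two pairs $(s_i,t_i)$, there are two cases.

\smallskip
\noindent\textit{Case 1: $s_1>s_2$.} Here \eqref{defb} shows that
\[
\fb_{10}\subset\fb_{00}+(N_1,dN),\qquad \fb_{01}\subset\fb_{00}+(N_2).
\]
Since $s-1\ge s_2$ and $t\le t_2$, Laplace expansion gives $N\subset(M(s_2,t_2))\subset\fb$. So $dN\subset\fc(x_{s_1})$ by Lemma \ref{border}(c). Together with \eqref{always} this gives
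\[
\fb_{10}\subset\fc(x_{s_1}),\qquad \fb_{01}\subset\fc(x_{s_2}),\qquad \fb_{11}\subset\fc(x_{s_1}x_{s_2}).
\]
Place $u$ in $U_{\epsilon\eta}$, where $\epsilon=1$ exactly when $x_{s_1}\mid u$, and $\eta=1$ exactly when $x_{s_2}\mid u$. These are two distinct variables among $2m$, so $U_{\epsilon\eta}$ is counted by $w_\epsilon w_\eta$.

\smallskip
\noindent\textit{Case 2: $s_1=s_2$ and $t_1\ge t_2$.} Here $N=N_2$, and \eqref{defb} shows that
\[
\fb_{10}\subset\fb_{00}+(N_1),\qquad \fb_{01}\subset\fb_{00}+(N_2).
\]
Parts (b) and (d) of Lemma \ref{border} give $N_2\subset\fc(z_s)$ and $dN\subset\fc(x_s^2)$. Together with \eqref{always} this gives
\[
\fb_{10}\subset\fc(x_s),\qquad \fb_{01}\subset\fc(z_s),\qquad \fb_{11}\subset\fc(x_s^2).
\]
Sort the monomials by the exponent $a$ of $x_s$ and the exponent $b$ of $z_s$:
\[
\begin{array}{c|cccc}
 & U_{00} & U_{01} & U_{10} & U_{11}\\ \hline
\text{condition} & a=b=0 & a=0,\ b\ge1 & a=1 & a\ge2\\
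(1-q)^{2m}\sum_u q^{\deg u} & (1-q)^2 & q(1-q) & q(1-q) & q^2
\end{array}
\]
Again $U_{\epsilon\eta}$ is counted by $w_\epsilon w_\eta$, and the claim follows.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{example}
Let $m=n=s_i=t_i=2$, so that $\fb=(\det X,\,d\det X)$. Then $\fb_{00}=0$, $\fb_{10}=\fb_{01}=(x_{12})$ and $\fb_{11}=(x_{12},z_{12})$. The bound \eqref{count} is
\[
\frac{(1-q)^2+2q(1-q)^2+q^2(1-q)^2}{(1-q)^8}=\frac{(1-q^2)^2}{(1-q)^8},
\]
the Hilbert series of a complete intersection of two quadrics.
\end{example}

\section{Arbitrary submatrices}

Theorem \ref{main} covers the setting of \cite{L1}, where both submatrices lie in the upper left corner and have no more rows than columns. Neither restriction is needed for linear type.

\begin{thm}
If $I_1$ and $I_2$ are the ideals of maximal minors of any two submatrices of $X$, then $\D$ is of linear type.
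\end{thm}

\begin{proof}
Let $A$ be a set of rows and $C$ a set of columns. Let $W(A,C)$ be the set of minors of $X$ whose rows include $A$ and whose columns lie in $C$. Let $W^*(A,C)$ be the set of minors whose rows lie in $A$ and whose columns include $C$. The empty minor is allowed. By Laplace expansion, these sets generate the ideals of minors of size $|A|$ and $|C|$, respectively, of the submatrix $A\times C$. For $i=1,2$ let $W_i$ be either $W(A_i,C_i)$ or $W^*(A_i,C_i)$. We shall show that $\fb=(W_1,W_2,d(W_1\cap W_2))$ satisfies
\begin{equation}\label{general}
H(B/\fb)\le H\bigl(k[X]/(W_1)\bigr)\,H\bigl(k[X]/(W_2)\bigr).
\end{equation}

This suffices. Indeed, choose $W_i$ with $I_i=(W_i)$. For $\mu\in W_1\cap W_2$ write $\mu(X)-\mu(Y)=\sum c_\alpha\delta_\alpha$ with forms $c_\alpha\in k[X,Y]$ of degree $\deg\mu-1$. Then $f_\mu=\sum c_\alpha z_\alpha$ lies in $\cK$. It becomes $d\mu$ under $Y=X$, since $c_\alpha(X,X)=\partial\mu/\partial x_\alpha$. So the proof of Theorem \ref{main} applies with the $f_\mu$ in place of the $f_a$.

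We prove \eqref{general} by induction on $m+n$. If the rectangles $A_i\times C_i$ are disjoint or some $W_i$ is empty, then the ideals $(W_i)$ have generators in disjoint sets of variables, and $H(B/(W_1,W_2))$ already equals the right side. So assume that the rectangles meet and both $W_i$ are nonempty. If the rectangles coincide, then $W_1=W_2$, and Lemma \ref{key} applies after permuting rows and columns and possibly transposing. Otherwise, by transposing and exchanging the indices as needed, we arrange that $W_1=W(A_1,C_1)$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $W_2=W(A_2,C_2)$ and $A_1\not\subset A_2$;
\item[(ii)] $W_2=W(A_1,C_2)$ or $W_2=W^*(A_2,C_2)$, and $C_1\not\subset C_2$.
\end{enumerate}
This is clear for two sets of the same kind. For $W(A_1,C_1)$ and $W^*(A_2,C_2)$ we have $|A_1|\le|C_1|$ and $|C_2|\le|A_2|$, so the inclusions $C_1\subset C_2$ and $A_2\subset A_1$ together would force the rectangles to coincide. One of them fails, which gives (ii) or its transpose.

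Permute rows and columns so that in case (i) we have $1\in C_1\cap C_2$, $m\in A_1\setminus A_2$ and $m-1\in A_1\cap A_2$, and in case (ii) we have $1\in C_1\setminus C_2$ and $m\in A_1\cap A_2$. Let $W_i^0$ consist of the members of $W_i$ that avoid column $1$, and put
\[
W_1^1=W(A_1\setminus\{m\},C_1\setminus\{1\}),\qquad
W_2^1=\begin{cases}W(A_2\setminus\{m-1\},C_2\setminus\{1\})&\text{in (i)},\\ W_2^0&\text{in (ii)}.\end{cases}
\]
These are sets of the same two kinds for $X'$. We have
\[
H\bigl(k[X]/(W_i)\bigr)=\sum_\epsilon w_\epsilon\,H\bigl(k[X']/(W_i^\epsilon)\bigr)
\]
by Lemma \ref{one} or, for $W_2$ in (ii), because $w_0+w_1=(1-q)^{-m}$.

Let $\fb_{\epsilon\eta}=(W_1^\epsilon,W_2^\eta,d(W_1^\epsilon\cap W_2^\eta))\subset B'$. Clearly $\fb_{00}\subset\fc(1)$. Lemma \ref{border}(a), applied to the minors of least size, gives $W_1^1\subset\fc(x_m)$, and in (i) also $W_2^1\subset\fc(x_{m-1})$. The set $W_1^\epsilon\cap W_2^\eta$ does not depend on $\eta$; in (i) this is because every member of $W_1^\epsilon$ uses row $m-1$.

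Now let $\nu\in W_1^1\cap W_2^0$. If $\nu$ uses row $m$, as it must when $W_2=W(A_1,C_2)$, then $d\nu\in\fb_{00}$. If not, adjoining row $m$ and column $1$ gives a member of $W_1\cap W_2$. Since $\nu\in W_2\subset\fb$, Lemma \ref{border}(c) then gives $d\nu\in\fc(x_m)$.

Hence $\fb_{\epsilon\eta}\subset\fc(x_m^\epsilon v^\eta)$, where $v=x_{m-1}$ in (i) and $v=z_m$ in (ii). Sort the monomials by divisibility by $x_m$ and by $v$, as in Case 1 above. The computation \eqref{count} then proves \eqref{general}.
\end{proof}

\begin{thebibliography}{GMN}

\bibitem[CXZ]{CXZ} Y. Chen, Y. Xu and H. Zuo, \emph{Hilbert series of second order jets of determinantal varieties}, arXiv:2507.00681.

\bibitem[CDG]{CDG} A. Conca, E. De Negri and E. Gorla, \emph{Universal Gr\"obner bases for maximal minors}, Int. Math. Res. Not. (2015), 3245--3262; arXiv:1302.4461.

\bibitem[GJS]{GJS} S. R. Ghorpade, B. Jonov and B. A. Sethuraman, \emph{Hilbert series of certain jet schemes of determinantal varieties}, Pacific J. Math. 272 (2014), 147--175; arXiv:1210.3841.

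\bibitem[GMN]{GMN} E. Gorla, J. C. Migliore and U. Nagel, \emph{Gr\"obner bases via linkage}, J. Algebra 384 (2013), 110--134; arXiv:1008.5314.

\bibitem[HSV]{HSV} J. Herzog, A. Simis and W. V. Vasconcelos, \emph{Koszul homology and blowing-up rings}, Commutative Algebra (Trento, 1981), Lecture Notes in Pure and Appl. Math. 84, Dekker, New York, 1983, 79--169.

\bibitem[H1]{H1} C. Huneke, \emph{On the symmetric and Rees algebra of an ideal generated by a $d$-sequence}, J. Algebra 62 (1980), 268--275.

\bibitem[H2]{H2} C. Huneke, \emph{Determinantal ideals of linear type}, Arch. Math. (Basel) 47 (1986), 324--329.

\bibitem[L1]{L1} K.-N. Lin, \emph{Rees algebras of diagonal ideals}, J. Commut. Algebra 5 (2013), 359--398; arXiv:1106.0742.

\bibitem[L2]{L2} K.-N. Lin, \emph{Cohen--Macaulayness of Rees algebras of diagonal ideals}, arXiv:1106.0741.

\bibitem[M]{M} A. Micali, \emph{Sur les alg\`ebres universelles}, Ann. Inst. Fourier 14 (1964), 33--88.

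\bibitem[SU]{SU} A. Simis and B. Ulrich, \emph{On the ideal of an embedded join}, J. Algebra 226 (2000), 1--14.

\bibitem[S]{S} B. Sturmfels, \emph{Gr\"obner bases and Stanley decompositions of determinantal rings}, Math. Z. 205 (1990), 137--144.

\bibitem[V]{V} G. Valla, \emph{On the symmetric and Rees algebras of an ideal}, Manuscripta Math. 30 (1980), 239--255.

\bibitem[XZ]{XZ} Y. Xu and H. Zuo, \emph{Hilbert series of jet schemes of determinantal varieties}, arXiv:2611.40141.

\end{thebibliography}

\end{document}
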